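# Rejection is the only obstruction: sharp dimension-free convergence rates for function-space Metropolis algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The preconditioned Crank–Nicolson (pCN) algorithm is a basic example of a non-irreducible Markov chain. Its convergence has been proved under various assumptions on the regularity or shape of the target. We remove these assumptions. Let $a_*$ be the essential infimum of the acceptance probability, $\rho$ the autoregression parameter, and $\kappa=(1+\rho)/(1-\rho)$. For every target with a density with respect to a Gaussian measure, in any dimension,
$$(a_*/72)^{\kappa^2}\le \text{spectral gap}\le a_*,$$
and the exponent $\kappa^2$ is optimal. When $a_*=0$, the distribution of the acceptance probability gives two-sided bounds on the subgeometric rate. We also prove $O(\log d)$ mixing from a point in $\mathbb R^d$ when $a_*>0$, a sharp universal polynomial rate for all $L^p$ densities, and the optimal Wasserstein rate for the Hölder potentials of Durmus, Fort and Moulines. The method extends to Metropolis-adjusted Langevin and Hamiltonian algorithms, without convexity.

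## 1. Introduction

### 1.1 Setting

Let $\gamma$ be a centred Gaussian measure, not a point mass, on a separable Banach space $E$ of finite or infinite dimension. A *target* is any probability measure $\pi=w\gamma$ with $w:E\to[0,\infty)$ Borel. When $w>0$ we write $w\propto e^{-\Phi}$. Fix $\rho\in[0,1)$ and put
$$\sigma=\sqrt{1-\rho^2},\qquad \kappa=\frac{1+\rho}{1-\rho}.$$
Let $Q(x,\cdot)$ be the law of $\rho x+\sigma\xi$, where $\xi\sim\gamma$. The pCN chain $(X_n)$ [7] has kernel
$$P(x,\cdot)=K(x,\cdot)+(1-a(x))\delta_x,\qquad K(x,dy)=\Big(1\wedge\frac{w(y)}{w(x)}\Big)Q(x,dy),\qquad a(x)=K(x,E).$$
The ratio is read as $1$ if $w(x)=0$. Thus $a(x)$ is the acceptance probability at $x$. Let $a_*$ be its $\pi$-essential infimum.

The measure $J(dx,dy)=\pi(dx)K(x,dy)$ is symmetric. Define
$$\mathcal E(f)=\tfrac12\int (f(x)-f(y))^2\,dJ,\qquad \operatorname{Gap}=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}_\pi f},$$
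$$\alpha(n)=\sup_{A,B}\big|\mathbb P_\pi(X_0\in A,\,X_n\in B)-\pi(A)\pi(B)\big|.$$
The operator $P$ is positive semidefinite (Section 4), so Gap is also the absolute spectral gap. The coefficient $\alpha(n)$ controls warm starts: if $\mu\le M\pi$, then $\|\mu P^n-\pi\|_{TV}\le M\alpha(n)$.

### 1.2 Previous results

In infinite dimension with $\rho>0$ the chain is not irreducible, and the classical drift and minorization theory does not apply. The best results we know of are the following.

* **Necessity.** The condition $a_*>0$ is necessary for a gap (Roberts and Tweedie [22]). It is sufficient for the independence sampler $\rho=0$ [18], for which polynomial rates are also known [15]. It gives quasi-compactness when $K$ is compact [3], but compactness fails in infinite dimension for $\rho>0$, already when $w=1$.
* **Lipschitz potentials.** Hairer, Stuart and Vollmer [13] used the weak Harris theorem [12] to prove dimension-free Wasserstein and $L^2$ gaps. They assume that $\Phi$ is locally Lipschitz with controlled growth, and that all proposals in a ball around $\rho x$ are accepted with probability bounded below.
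* **Hölder potentials.** Durmus, Fort and Moulines [8] allowed the acceptance probability to vanish at infinity. For globally $\beta$-Hölder $\Phi$ they obtained the Wasserstein rate $\exp(-c(\log n)^{2/\beta})$, with no lower bound.
* **Bounded or convex potentials.** Dimension-free gaps are known for bounded $\Phi$ (Vollmer [25]) and for smooth convex $\Phi$ (Andrieu, Lee, Power and Wang [1]). Most recently, Kim and Rao [16] treated a class of locally bounded quasiconvex $\Phi$.
* **Gradient methods.** Dimension-free bounds are known for function-space MALA under convexity (Eberle [9]), and for function-space HMC with the exact Hamiltonian flow, which has no rejections [6, 10].

### 1.3 New results

The main theorem makes no assumption on the target.

**Theorem 1.**

1. For every target, $\ (a_*/72)^{\kappa^2}\le\operatorname{Gap}\le a_*$.
2. For every target, every $s\in(0,1]$ and every $n\ge1$,
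$$\tfrac14(1-s)^{2n}\,\pi(a<s)\le\alpha(n)\le 2\pi(a<s)+\exp\Big(-\tfrac n2\,(s/72)^{\kappa^2}\Big).$$
3. The exponent in (1) is optimal for every $\rho$. There are targets on $\mathbb R$ with $a_*>0$ arbitrarily small and $\operatorname{Gap}\le\big(9a_*\sqrt{\log(1/a_*)}\big)^{\kappa^2}$.

So pCN has a spectral gap if and only if $a_*>0$. For fixed $\rho$, a family of targets or discretizations has a uniform gap if and only if $a_*$ is uniformly positive. The lower bound does not depend on the dimension, the covariance, the number of modes or the regularity of $w$.

Part (2) gives
$$\tfrac1{16}\,\pi\big(a<\tfrac1{2n}\big)\le\alpha(n)\le2\pi\big(a<n^{-1/(2\kappa^2)}\big)+e^{-c_\rho\sqrt n}.$$
Hence $\alpha$ decays polynomially, superpolynomially or stretched-exponentially if and only if the $\pi$-tail of $1/a$ does.

The condition $a_*>0$ is often easy to check. It follows from the hypotheses of [13]. Also $\rho x+\sigma\xi=\rho x+(1-\rho)\sqrt\kappa\,\xi$, so every quasiconvex $\Phi:E\to[0,\infty)$ satisfies $a_*\ge\mathbb E\,e^{-\Phi(\sqrt\kappa\xi)}>0$.

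When $a_*>0$, no warm start is needed.

**Theorem 2.** Suppose $a_*\ge s>0$. Put $c=(s/2)^{C_\rho}$, where $C_\rho$ is a suitable constant depending only on $\rho$.

1. For every probability measure $\mu=f\gamma$, $\ \|\mu P^n-\pi\|_{TV}\le2\|f\|_{L^2(\gamma)}\,e^{-cn}$. In particular this applies to $\mu=\gamma$.
2. Let $\gamma=N(0,\Gamma)$ be nondegenerate on $\mathbb R^d$, and let $a(x)\ge s$. Then, with $C=C(\rho,s)$,
$$\|P^n(x,\cdot)-\pi\|_{TV}\le C\,\big(d+x^{\mathsf T}\Gamma^{-1}x\big)^C e^{-cn/2}.$$

For $\rho>0$, the resulting mixing time of order $\log d$ cannot be improved even for $w=1$ and $x=0$, where $P^n(0,\cdot)=N(0,(1-\rho^{2n})\Gamma)$.

With no information about the acceptance probability, there is still a universal rate.

**Theorem 3.** Let $\rho\in(0,1)$, $p\in(1,\infty]$ and
$$r_p=\frac{1-\rho^2}{\rho^2+1/(p-1)}.$$
If $\|w\|_{L^p(\gamma)}\le M$ and $0<r<r_p$, then $\alpha(n)\le Cn^{-r}$ with $C=C(\rho,p,r,M)$. For $r>r_p$, no such bound holds uniformly over targets on $\mathbb R$ with $M=3$.

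The case $p=\infty$ covers every Bayesian posterior with a Gaussian prior and a bounded likelihood.

In infinite dimension, convergence from *every* point needs some continuity, because the chain started at a point may stay in a $\gamma$-null set forever. For the class studied in [8] we find the optimal rate. Let
$$\theta_*=\sup\Big\{\theta:\int e^{\theta\|x\|^2}d\gamma<\infty\Big\}\in(0,\infty).$$

**Theorem 4.** Suppose $|\Phi(x)-\Phi(y)|\le L\|x-y\|^\beta$, with $L>0$ and $\beta\in(0,1]$. Let $W$ be the Wasserstein distance for the metric $1\wedge\|x-y\|^\beta$, and put
$$R_n=\frac1{1-\rho}\Big(\frac{\log n}{L}\Big)^{1/\beta}.$$
For all $0<\theta'<\theta<\theta_*$ there is $C$ such that
$$W(P^n(x,\cdot),\pi)\le C\exp\big(\theta\|x\|^2-\theta'R_n^2\big)\qquad(x\in E,\ n\ge1).$$
The constant $\theta_*$ is optimal: for all $\gamma,\rho,L,\beta$ there is such a $\Phi$ with
$$\limsup_{n\to\infty}R_n^{-2}\log\int W(P^n(x,\cdot),\pi)\,\pi(dx)=-\theta_*.$$

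The exponent obtained in [8] is smaller by the factor $(1-\rho)^2/36$. Theorem 5, stated in Section 8, treats MALA and HMC.

### 1.4 Method

The proof of Theorem 1 uses no Lyapunov function and no coupling. It rests on two facts about the proposal. By hypercontractivity, a set of small Gaussian measure receives few of its own proposals, so it can trap the chain only through rejection. By reverse hypercontractivity, any two sets that are not small exchange proposals. Proposition 8 turns these facts into a Poincaré inequality for all targets at once.

That hyperboundedness gives a qualitative spectral gap is known [14, 19]. Those results do not apply directly, because rejections prevent $P$ from being hyperbounded. We also use weak Poincaré inequalities [23, 2] and, in Section 5, the weighted-norm argument of Hairer and Mattingly [11].

## 2. Tools

The norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $\gamma$, and $\|\cdot\|_\pi$ is the $L^2(\pi)$ norm. Both $\gamma$ and $\pi$ are atomless. The operator $Q=Q_\rho$ is self-adjoint on $L^2(\gamma)$, and $Q_\rho=Q_{\sqrt\rho}^2$.

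We use two classical dimension-free inequalities. The first is due to Nelson [21] and the second to Borell [5]; see also [20].

**(H)** $\ \|Qg\|_q\le\|g\|_p$ whenever $1\le p\le q<\infty$ and $\rho^2(q-1)\le p-1$.

**(RH)** $\ \langle 1_A,Q1_B\rangle\ge\gamma(A)^{1/u}\gamma(B)^{1/v}$ whenever $u,v\in(0,1]$ and $(1-u)(1-v)\ge\rho^2$.

**Lemma 6.**

(a) For $g\in L^2(\gamma)$, $\ 0\le\langle g,Qg\rangle\le\|g\|_{1+\rho}^2\le\gamma(g\ne0)^{1/\kappa}\|g\|_2^2$.

(b) If $\gamma(A),\gamma(B)\ge\delta>0$, then $\langle1_A,Q1_B\rangle\ge\delta^{1+\kappa}$. Consequently, $\gamma(B)\ge\delta$ implies $\gamma(Q1_B<\delta^\kappa)\le\delta$.

*Proof.* (a) Write $\langle g,Qg\rangle=\|Q_{\sqrt\rho}\,g\|_2^2$ and apply (H). Then use Hölder's inequality and $2/(1+\rho)=1+1/\kappa$.

(b) Take $u=v=1-\rho$ in (RH), and note that $2/(1-\rho)=1+\kappa$. If the last assertion failed, a subset $A$ of $\{Q1_B<\delta^\kappa\}$ of measure $\delta$ would violate the first. ∎

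**Lemma 7.** Let $P$ be a $\pi$-reversible, positive semidefinite Markov kernel with Dirichlet form $\mathcal E$. Let $\Lambda\ge1$ and $b\ge0$. Suppose $\operatorname{Var}_\pi f\le\Lambda\mathcal E(f)+b$ for all $f:E\to[0,1]$. Then $\alpha(n)\le b+e^{-n/(2\Lambda)}$.

*Proof.* For such $f$ put $v_k=\operatorname{Var}_\pi(P^kf)$. Since $P^2\le P$ as operators,
$$v_{k+1}\le v_k-\mathcal E(P^kf)\le v_k-(v_k-b)/\Lambda.$$
Hence $v_k\le b+\frac14e^{-k/\Lambda}$. For $k=\lfloor n/2\rfloor$, self-adjointness and Cauchy–Schwarz give
$$|\operatorname{Cov}_\pi(1_A,P^n1_B)|^2\le\operatorname{Var}_\pi(P^k1_A)\operatorname{Var}_\pi(P^k1_B).$$
Finally, $\frac14e^{-k/\Lambda}\le e^{-n/(2\Lambda)}$. ∎

Two facts follow directly from the definition of $\mathcal E$ and the symmetry of $J$:
$$\mathcal E((f-c)_+)+\mathcal E((f-c)_-)\le\mathcal E(f),\tag{1}$$
$$\int g(x)^2K(x,B)\,\pi(dx)\le\mathcal E(g)\quad\text{if }g=0\text{ on }B.\tag{2}$$

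Given $\delta\in(0,1/6]$, let $t=\inf\{t'\ge0:\gamma(w>t')\le2\delta\}$, and put $T=\{w>t\}$ and $G=\{w\ge t\}$. Then
$$\gamma(T)\le2\delta\le\gamma(G),\qquad w(y)\ge w(x)\ \text{ for }x\notin T,\ y\in G.\tag{3}$$
In particular, pCN accepts every proposal from $T^c$ into $G$.

## 3. A Poincaré inequality for all targets

In this section $\gamma$ is any atomless probability measure and $\pi=w\gamma$. The kernel $K$ is any sub-Markov kernel for which $J=\pi\otimes K$ is symmetric, and $a$ and $\mathcal E$ are defined as before. Assume there are nonnegative kernels $Q^-$ and $Q^+$ with
$$\Big(1\wedge\frac{w(y)}{w(x)}\Big)Q^-(x,dy)\le K(x,dy)\le Q^+(x,dy).\tag{4}$$

**Proposition 8.** Let $\delta\in(0,1/6]$ and $\varepsilon,\lambda>0$. Assume:

* **(A)** $\langle g,Q^+g\rangle\le\varepsilon\|g\|_2^2$ for every $g\ge0$ with $\gamma(g>0)\le6\delta$.
* **(B)** $\gamma\{x:Q^-(x,B)<\lambda\}\le\delta$ for every $B$ with $\gamma(B)\ge\delta$.

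Let $f\in L^2(\pi)$ be real-valued, and let $c$ be a median of $f$ under $\gamma(\cdot\mid G)$, with $G$ as in (3). Then
$$\|f-c\|_\pi^2\le\Big(\frac2\varepsilon+\frac5\lambda\Big)\mathcal E(f)+2\int_{\{a<2\varepsilon\}}(f-c)^2\,d\pi.$$

*Proof.* Let $g$ be either $(f-c)_+$ or $(f-c)_-$. By (1), it suffices to prove the inequality with both $f-c$ and $f$ replaced by $g$.

The set $B=G\cap\{g=0\}$ has $\gamma(B)\ge\delta$. Put
$$U_0=T\cup\{x:Q^-(x,B)<\lambda\}.$$
By (3) and (B), $\gamma(U_0)\le3\delta$.

*Step 1: enlarge $U_0$ to a small set that is hard to enter.* Define an increasing sequence of sets by
$$U_{i+1}=U_0\cup\{x:Q^+(x,U_i)>2\varepsilon\}.$$
We claim that $\gamma(U_i)\le6\delta$ for all $i$. Suppose instead that $\gamma(U_i)\le6\delta<\gamma(U_{i+1})$. Choose $U'$ with $U_i\subset U'\subset U_{i+1}$ and $\gamma(U')=6\delta$. Every $x\in U'\setminus U_0$ has $Q^+(x,U')>2\varepsilon$, and $\gamma(U'\setminus U_0)\ge3\delta$. So $\langle1_{U'},Q^+1_{U'}\rangle>6\delta\varepsilon$, which contradicts (A).

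Thus $U=\bigcup_iU_i$ satisfies
$$\gamma(U)\le6\delta,\qquad K(x,U)\le Q^+(x,U)\le2\varepsilon\quad(x\notin U).\tag{5}$$
Write $g=u+v$, where $u=g1_U$ and $v=g1_{U^c}$.

*Step 2: the part outside $U$.* For $x\notin U$, (3) and (4) give $K(x,B)\ge Q^-(x,B)\ge\lambda$. By (2),
$$\|v\|_\pi^2\le\mathcal E(g)/\lambda.\tag{6}$$

*Step 3: the cost of cutting $g$ off.* We have
$$\mathcal E(u)=\tfrac12\int_{U\times U}(g(x)-g(y))^2\,dJ+\int_{U\times U^c}g(x)^2\,dJ.$$
In the last integral use $g(x)^2\le2(g(x)-g(y))^2+2g(y)^2$. By the symmetry of $J$ and (5),
$$\mathcal E(u)\le2\mathcal E(g)+2\int_{U^c}g(y)^2K(y,U)\,\pi(dy)\le2\mathcal E(g)+4\varepsilon\|v\|_\pi^2.\tag{7}$$

*Step 4: the part inside $U$.* Both $w(x)$ and $w(y)$ are positive $J$-almost everywhere. Use in turn the symmetry of $J$, the bound $K\le Q^+$, and the harmonic–geometric mean inequality:
$$\begin{aligned}\int u(x)u(y)\,dJ&=\int u(x)u(y)\frac{2w(y)}{w(x)+w(y)}\,dJ\\&\le\int u(x)u(y)\sqrt{w(x)w(y)}\;\gamma(dx)Q^+(x,dy)=\big\langle u\sqrt w,\,Q^+(u\sqrt w)\big\rangle.\end{aligned}\tag{8}$$
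By (A) and (5), this is at most $\varepsilon\|u\|_\pi^2$. Since $\mathcal E(u)=\int au^2\,d\pi-\int u(x)u(y)\,dJ$, we get
$$\mathcal E(u)\ge\int(a-\varepsilon)u^2\,d\pi\ge\varepsilon\|u\|_\pi^2-2\varepsilon\int_{\{a<2\varepsilon\}}g^2\,d\pi.$$
Together with (7), this gives
$$\|u\|_\pi^2\le\frac2\varepsilon\mathcal E(g)+4\|v\|_\pi^2+2\int_{\{a<2\varepsilon\}}g^2\,d\pi.$$
Add $\|v\|_\pi^2$ and apply (6). ∎

## 4. Proof of Theorem 1

For pCN, $J(dx,dy)=(w(x)\wedge w(y))\,\gamma(dx)Q(x,dy)$. By Lemma 6(a),
$$\int f\,Pf\,d\pi=\int(1-a)f^2\,d\pi+\int_0^\infty\big\langle f1_{\{w>t\}},\,Q(f1_{\{w>t\}})\big\rangle\,dt\ge0.$$
So $P$ is positive semidefinite.

**Convergence bounds.** Fix $s\in(0,1]$. By Lemma 6, Proposition 8 applies with
$$Q^\pm=Q,\qquad\varepsilon=s/2,\qquad\delta=\varepsilon^\kappa/6,\qquad\lambda=\delta^\kappa.$$
Since $\lambda\le\varepsilon/6$ and $1+\kappa\le2\kappa^2$,
$$\frac2\varepsilon+\frac5\lambda\le\frac6\lambda=6^{1+\kappa}(2/s)^{\kappa^2}\le(72/s)^{\kappa^2}.$$
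Now use $\operatorname{Var}_\pi f\le\|f-c\|_\pi^2$. If $a_*>0$, the choice $s=a_*$ gives the lower bound on the gap. If $0\le f\le1$, then $|f-c|\le1$, so
$$\operatorname{Var}_\pi f\le(72/s)^{\kappa^2}\mathcal E(f)+2\pi(a<s).$$
Lemma 7 gives the upper bound on $\alpha(n)$.

**Converse bounds.** These follow from the usual holding-time argument [22]. For $s>a_*$, the set $\{a<s\}$ has subsets $A$ of arbitrarily small positive measure. They satisfy $\mathcal E(1_A)/\operatorname{Var}_\pi1_A\le s/(1-\pi(A))$. Hence $\operatorname{Gap}\le a_*$.

For $s\in(0,1]$, choose $A\subset\{a<s\}$ with $\pi(A)=\frac12(1-s)^n\pi(a<s)$. Then
$$\alpha(n)\ge\pi(A)\big((1-s)^n-\pi(A)\big)\ge\tfrac14(1-s)^{2n}\pi(a<s).$$

**Optimality.** Let $\gamma=N(0,1)$ and $\Psi(z)=\gamma([z,\infty))$. For $z\ge0$ we have the standard bounds
$$\frac{e^{-z^2/2}}{3(1+z)}\le\Psi(z)\le\tfrac12e^{-z^2/2}.$$
Take $z\ge1$ and $w\propto1_{\{|x|\ge z\sqrt\kappa\}}$. Note that $(1-\rho)/\sigma=\kappa^{-1/2}$ and $(1+\rho)/\sigma=\kappa^{1/2}$. So from either half-line, the proposal lands in the same half-line with probability at least $\Psi(z)$, and in the other with probability at most $\Psi(\kappa z)$. Equality holds at the endpoints, so by continuity
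$$\Psi(z)\le a_*\le\Psi(z)+\Psi(\kappa z)\le e^{-z^2/2}.$$
The test function $\operatorname{sign}x$ gives
$$\operatorname{Gap}\le2\Psi(\kappa z)\le\big(e^{-z^2/2}\big)^{\kappa^2}\le(6za_*)^{\kappa^2}\le\big(9a_*\sqrt{\log(1/a_*)}\big)^{\kappa^2}.$$
Let $z\to\infty$. ∎

**Remark.** Parts (1) and (2) use only that $\gamma$ is atomless, that $Q$ is $\gamma$-reversible, and Lemma 6. They therefore hold for any prior and proposal with these properties, Gaussian or not. An example is the class of operator-weighted pCN proposals, as in [24], where $\rho$ is replaced by a self-adjoint operator $0\le A\le\rho I$ on the Cameron–Martin space. Such a kernel is positive semidefinite and is the product of $Q_\rho$ with a $\gamma$-preserving Markov operator, so it inherits Lemma 6.

## 5. Proof of Theorem 2

By our convention on $\{w=0\}$, we have $a\ge s$ $\gamma$-almost everywhere. For $f\in L^1(\gamma)$, let $P^*f$ be the $\gamma$-density of $(f\gamma)P$. Then $P^*$ is a positivity-preserving contraction of $L^1(\gamma)$, and
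$$|P^*f|\le(1-s)|f|+Q|f|.$$

*Step 1: the $L^2$ norm is controlled.* Put $b=\frac1{1+\rho^2}-\frac12>0$ and $M=(2/s)^{1/b}$. The set $S=\{|f|>M\|f\|_1\}$ has measure at most $1/M$. By (H) and Hölder's inequality,
$$\|Q(|f|1_S)\|_2\le\|f1_S\|_{1+\rho^2}\le M^{-b}\|f\|_2.$$
Therefore
$$\|P^*f\|_2\le(1-s/2)\|f\|_2+M\|f\|_1.\tag{9}$$

*Step 2: densities of bounded $L^2$ norm overlap after one step.* Put
$$N=4M/s,\qquad\delta=\frac1{32N^2},\qquad\omega=\frac\delta4\Big(\frac\delta2\Big)^\kappa.$$
We claim that
$$\int f\,d\gamma=0\ \text{ and }\ \|f\|_2\le N\|f\|_1\quad\Longrightarrow\quad\|P^*f\|_1\le(1-\omega)\|f\|_1.\tag{10}$$
Normalize so that $\int f_\pm\,d\gamma=1$, and take $T,G$ from (3). Then $\int_Tf_\pm\,d\gamma\le2N\sqrt{2\delta}=\frac12$. So the sets $B_\pm=\{f_\pm\ge\frac14\}\setminus T$ satisfy $\int_{B_\pm}f_\pm\,d\gamma\ge\frac14$. By Cauchy–Schwarz, $\gamma(B_\pm)\ge1/(64N^2)=\delta/2$.

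Proposals from $B_\pm$ into $G$ are always accepted, so $P^*f_\pm\ge\frac14Q1_{B_\pm}$ on $G$. Apply Lemma 6(b) with $\delta/2$ in place of $\delta$. It shows that $P^*f_+$ and $P^*f_-$ are both at least $\frac14(\delta/2)^\kappa$ on a subset of $G$ of measure at least $\delta$. This proves (10).

*Step 3: contraction.* Define
$$\|f\|_\star=\|f\|_1+\frac\omega{2M}\|f\|_2.$$
We show that $\|P^*f\|_\star\le(1-\omega/4)\|f\|_\star$ whenever $\int f\,d\gamma=0$. Note that $\omega\le s/2$. If $\|f\|_2\le N\|f\|_1$, the inequality follows from (9) and (10). Otherwise (9) gives
$$\|P^*f\|_2\le(1-s/8)\|f\|_2-\tfrac M2\|f\|_1,$$
and it follows from $\|P^*f\|_1\le\|f\|_1$.

So the iterates of all probability densities in $L^2(\gamma)$ converge to one invariant density $f_\infty\in L^2(\gamma)$. Approximate $w$ in $L^1$ by bounded probability densities. Since $P^*w=w$ and $P^*$ contracts $L^1$, we get $f_\infty=w$. Then (9) gives $\|w\|_2\le2M/s$, and so $\|f-w\|_\star\le4\|f\|_2$ for every probability density $f$. This proves part (1), because $\omega/4\ge(s/2)^{C_\rho}$ for a suitable $C_\rho\ge1$.

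*Step 4: starting from a point.* Put $D=d+x^{\mathsf T}\Gamma^{-1}x$. Let $\tau_k$ be the time of the $k$-th acceptance, and let $f_k$ be the $\gamma$-density of $X_{\tau_k}$. Then
$$f_1\le s^{-1}\frac{dQ(x,\cdot)}{d\gamma},\qquad f_{k+1}\le s^{-1}Qf_k.$$
A Gaussian integral gives
$$\Big\|\frac{dQ(x,\cdot)}{d\gamma}\Big\|_2^2=(1-\rho^4)^{-d/2}\exp\Big(\frac{\rho^2}{1+\rho^2}\,x^{\mathsf T}\Gamma^{-1}x\Big),$$
so $\log\|f_1\|_2\le CD$. By (H) and interpolation between $L^1$ and $L^2$,
$$\|f_{k+1}\|_2\le s^{-1}\|f_k\|_{1+\rho^2}\le s^{-1}\|f_k\|_2^{2\rho^2/(1+\rho^2)}.$$
The exponent is less than one. Hence $\|f_k\|_2\le C$ for some $k\le C(1+\log D)$.

Each step is accepted with conditional probability at least $s$, so $\mathbb P(\tau_k>n/2)\le2^k(1-s/2)^{\lfloor n/2\rfloor}$. On the event $\{\tau_k=t\}$, the sub-probability law of $X_t$ has density at most $f_k$. Apply part (1), which is homogeneous in $f$, for each $t\le n/2$. This gives
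$$\|P^n(x,\cdot)-\pi\|_{TV}\le2^k(1-s/2)^{\lfloor n/2\rfloor}+C\sum_{t\le n/2}e^{-c(n-t)}.$$
Since $c\le s/2$, part (2) follows. ∎

## 6. Proof of Theorem 3

Let $0\le f\le1$, let $c$ be a $\pi$-median of $f$, and let $g=(f-c)_\pm$. Put $B=\{g=0\}\cap\{w>1/4\}$. Then $\pi(B)\ge1/4$. By Hölder's inequality, $\gamma(B)\ge(4M)^{-p'}$, where $p'$ is conjugate to $p$. With $h=Q1_B$ we have
$$K(x,B)\ge\frac{h(x)}{1\vee4w(x)}.\tag{11}$$

Apply (RH) with $A=\{h<t\}$, any $u\in(0,1-\rho^2)$, and $v=1-\rho^2/(1-u)$. It gives $t\gamma(A)\ge\gamma(A)^{1/u}\gamma(B)^{1/v}$, and so $\gamma(h<t)\le Ct^{u/(1-u)}$. Hence $\int h^{-q}\,d\gamma\le C_q$ for every $0<q<(1-\rho^2)/\rho^2$.

Let $r<r_p$, so that $1+r<p$. Define $m$ by $1/m=1-(1+r)/p$. The condition $r<r_p$ is equivalent to $rm<(1-\rho^2)/\rho^2$. By (11) and Hölder's inequality,
$$\int K(x,B)^{-r}\,\pi(dx)\le\|1\vee4w\|_p^{1+r}\,\|h^{-r}\|_m\le C.\tag{12}$$
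By (2), for $s\in(0,1]$,
$$\|g\|_\pi^2\le s^{-1}\mathcal E(g)+\pi\big(K(\cdot,B)<s\big)\le s^{-1}\mathcal E(g)+Cs^r.$$
By (1) and Lemma 7, $\alpha(n)\le Cs^r+e^{-ns/2}$. For large $n$ take $s=2r(\log n)/n$. Since $r<r_p$ was arbitrary, the logarithm can be absorbed. This proves the upper bound.

For optimality, take $\gamma=N(0,1)$, a large $R$, the set $A=[R,\infty)$, and
$$w\propto1_{(-\infty,0]}+\Psi(R)^{-1/p}1_A.$$
Then $\|w\|_p\le3$ and $\Psi(R)^{1-1/p}\le\pi(A)\le1/4$. From any point of $A$, the chain leaves $A$ in one step with probability at most $s=\Psi(R)^{1/p}\Psi(\rho R/\sigma)$. For $n=\lfloor1/(2s)\rfloor$,
$$\alpha(n)\ge\pi(A)\big(1-ns-\pi(A)\big)\ge\tfrac14\Psi(R)^{1-1/p}.$$
As $R\to\infty$ the right side is $n^{-r_p+o(1)}$, because $(1-1/p)/(1/p+\rho^2/\sigma^2)=r_p$. ∎

## 7. Proof of Theorem 4

### Upper bound

Put $V(x)=e^{\theta\|x\|^2}$. The Hölder condition gives
$$a(x)\ge c\exp\big(-L(1-\rho)^\beta\|x\|^\beta\big),\qquad c=\mathbb E\,e^{-L\|\sigma\xi\|^\beta}>0.\tag{13}$$
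The functions $w$, $1/w$ and $1/a$ grow at most exponentially in $\|x\|$. So they lie in $L^q(\gamma)$ for all $q<\infty$, and $\pi(V)<\infty$.

Fix $\eta\in(0,1/2)$, and put $s=n^{-1+\eta}$ and $r=(1-2\eta)^{1/\beta}R_n$. We may assume that $n$ is large. Then (13) gives $\{a<s\}\subset\{\|x\|>r\}$.

*Step 1: a sharp bound on $\alpha$.* Repeat the proof of Proposition 8 with $Q^\pm=Q$, $\varepsilon=(6\delta)^{1/\kappa}$ and $\lambda=\delta^\kappa$. Choose the constant $\delta$ so small that $\|a^{-1}1_U\|_\kappa\le\frac12$ whenever $\gamma(U)\le6\delta$. By Lemma 6(a) and Hölder's inequality, the right side of (8) is at most
$$\|u\sqrt w\|_{1+\rho}^2\le\|a^{-1}1_U\|_\kappa\int au^2\,d\pi\le\tfrac12\int au^2\,d\pi.$$
So $\int au^2\,d\pi\le2\mathcal E(u)$. Combining this with (6), (7) and (1), we get
$$\int a\,(f-c_f)^2\,d\pi\le C\mathcal E(f),$$
where $c_f$ is the median in Proposition 8. Hence $\operatorname{Var}_\pi f\le(C/s)\mathcal E(f)+\pi(a<s)$ for $0\le f\le1$. Lemma 7 and Markov's inequality give
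$$\alpha(m)\le Ce^{-\theta r^2}\qquad(m\ge n/2).\tag{14}$$

*Step 2: moments of the accepted states.* Let $Z_0=x,Z_1,Z_2,\dots$ be the successive accepted states. Then $Z_{j+1}=\rho Z_j+\sigma\zeta_{j+1}$. Given $Z_0,\dots,Z_j$, the law of $\zeta_{j+1}$ has $\gamma$-density at most $1/a(Z_j)$.

Choose $t\in(\rho^2,1)$ with $\theta\sigma^2/(1-t)<\theta_*$. From
$$\|\rho z+\sigma\xi\|^2\le\frac{\rho^2}{t}\|z\|^2+\frac{\sigma^2}{1-t}\|\xi\|^2$$
we get $QV\le CV^{\rho^2/t}$. By (13), $QV/a\le\frac12V+C$. Hence
$$\sup_j\mathbb EV(Z_j)\le CV(x).\tag{15}$$

*Step 3: an absolutely continuous companion.* Let $\xi_0\sim\gamma$ be independent of the chain, and put $Y_j=Z_j+\rho^j(\xi_0-x)$. Then $Y_0=\xi_0$ and $Y_{j+1}=\rho Y_j+\sigma\zeta_{j+1}$.

Fix $p>1$, and choose $q>1$ with $\rho^2(pq-1)\le p-1$. Let $N_j$ be the least constant such that $\mathbb Eg(Y_j)\le N_j\|g\|_p$ for all Borel $g\ge0$. Then $N_0=1$. By Hölder's inequality, (13), (15) and (H),
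$$\mathbb Eg(Y_{j+1})\le\mathbb E\frac{Qg(Y_j)}{a(Z_j)}\le\big(\mathbb E\,a(Z_j)^{-q'}\big)^{1/q'}N_j^{1/q}\|Qg\|_{pq}\le(CV(x))^{1/q'}N_j^{1/q}\|g\|_p.$$
By induction, $N_j\le CV(x)$ for all $j$. Since $1/w$ has all moments, another use of Hölder's inequality gives
$$\mathbb Eg(Y_j)\le CV(x)\,\|g\|_{L^{p^2}(\pi)}.\tag{16}$$

*Step 4: coupling.* Let $k=\lceil n^{\eta/2}\rceil$, and let $\tau$ be the time of the $k$-th acceptance. The holding time at $Z_j$ is geometric with parameter $a(Z_j)$. By (15),
$$\mathbb P(\tau>n/2)\le k\Big(CV(x)e^{-\theta r^2}+(1-s)^{\lfloor n/(2k)\rfloor}\Big)\le CnV(x)e^{-\theta r^2}.\tag{17}$$

At time $\tau$, start a second pCN chain $X'$ from $Y_k$, driven by the same Gaussian and uniform variables as $X$. While the two chains make the same decisions, their distance is at most $\rho^k\|\xi_0-x\|$. At each such step their decisions differ with conditional probability at most $2L(\rho^k\|\xi_0-x\|)^\beta$. Therefore
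$$\mathbb E\big[1\wedge\|X_n-X_n'\|^\beta;\ \tau\le n/2\big]\le(1+2Ln)\,\rho^{k\beta}\,\mathbb E\|\xi_0-x\|^\beta\le CV(x)e^{-\theta r^2}.\tag{18}$$

Let $F:E\to[0,1]$ be $1$-Lipschitz for the metric defining $W$, and put $g_i=P^{n-i}F-\pi(F)$. Then $|g_i|\le1$ and $\|g_i\|_{L^1(\pi)}\le2\alpha(n-i)$. By the strong Markov property, (14) and (16),
$$\big|\mathbb E[F(X_n')-\pi(F);\ \tau\le n/2]\big|\le\sum_{i\le n/2}\mathbb E|g_i(Y_k)|\le CnV(x)e^{-\theta r^2/p^2}.$$
Combine this with (17), (18) and Kantorovich duality:
$$W(P^n(x,\cdot),\pi)\le CnV(x)e^{-\theta r^2/p^2}.$$
Finally, $\log n=o(R_n^2)$. Taking $\eta$ close to $0$ and $p$ close to $1$ proves the upper bound.

### Optimality

We use the Gaussian tail asymptotics $\log\gamma(\|x\|>r)\sim-\theta_*r^2$ [17, Section 3.1]. Put $b_i=i!$ and
$$\Phi(x)=-L\sup_{i\ge1}\Big((1-\rho)b_i-\big|\|x\|-b_i\big|\Big)_+^\beta.$$
For every $i\ge2$,
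$$0\le-\Phi(y)\le Lb_{i-1}^\beta+L(\|y\|-\rho b_i)_+^\beta.\tag{19}$$
So $\Phi$ is finite. It is $\beta$-Hölder with constant $L$, since each term of the supremum is $\beta$-Hölder with constant $1$.

Fix a small $\eta>0$, and let $A_i=\{b_i\le\|x\|\le(1+\eta)b_i\}$. Since $w$ is bounded below, $\pi(A_i)\ge e^{-(\theta_*+o(1))b_i^2}$. For $x\in A_i$ we have $-\Phi(x)\ge L(1-\rho-\eta)^\beta b_i^\beta$. Also, the proposal $y$ from $x$ satisfies $\|y\|-\rho b_i\le\eta b_i+\|\xi\|$. By (19),
$$a(x)\le\mathbb E\,e^{\Phi(x)-\Phi(y)}\le s_i:=C\exp\Big(Lb_{i-1}^\beta-L\big[(1-\rho-\eta)^\beta-\eta^\beta\big]b_i^\beta\Big).$$

Put $n_i=\lfloor1/(2s_i)\rfloor$. For large $i$ and $x\in A_i$, we have $P^{n_i}(x,\{x\})\ge\frac12$, while the unit ball around $x$ has $\pi$-measure at most $\frac14$. So $W(P^{n_i}(x,\cdot),\pi)\ge\frac14$ on $A_i$, and its $\pi$-integral is at least $\pi(A_i)/4$. Moreover,
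$$\frac{R_{n_i}}{b_i}\longrightarrow\frac{[(1-\rho-\eta)^\beta-\eta^\beta]^{1/\beta}}{1-\rho},$$
and this limit tends to $1$ as $\eta\to0$. So the limsup in the theorem is at least $-\theta_*$. Integrating the upper bound gives the reverse inequality. ∎

## 8. Langevin and Hamiltonian proposals

Let $\gamma=N(0,\Gamma)$ be nondegenerate on Euclidean $\mathbb R^d$, and let $\pi\propto e^{-\Phi}\gamma$ with $\Phi\in C^2$. Fix an integer $\ell\ge1$ and numbers $h,\eta>0$ with $\cos(\ell h)\ge0$ and $\ell h<2$. Put $\rho=\cos\ell h$, so that $\sigma=\sin\ell h$.

One integrator step consists of the kick $v\leftarrow v-\eta\Gamma\nabla\Phi(x)$, then the rotation
$$(x,v)\leftarrow(x\cos h+v\sin h,\ -x\sin h+v\cos h),$$
then a second kick. From $x$, draw $v\sim\gamma$ and make $\ell$ steps to reach $(y,v')$. Accept $y$ with probability $1\wedge e^{H(x,v)-H(y,v')}$, where
$$H=\Phi(x)+H_0,\qquad H_0=\tfrac12x^{\mathsf T}\Gamma^{-1}x+\tfrac12v^{\mathsf T}\Gamma^{-1}v.$$
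The choice $\eta=h/2$ gives the function-space HMC of [4]. The choice $\ell=1$, $\eta=\tan(h/2)$ gives function-space MALA [7].

Let $K$ be the kernel of accepted moves. The integrator is volume-preserving and time-reversible, so $\pi\otimes K$ is symmetric. Define $a$, $a_*$, $P$ and Gap by the formulas of Section 1.1. In this section $\alpha(n)$ refers to the lazy chain $(I+P)/2$.

**Theorem 5.** Assume that, for some $\nu\in[0,1]$,
$$\operatorname{tr}\Gamma\le M,\qquad\|\nabla^2\Phi\|\le L,\qquad\|\nabla\Phi(x)\|\le M(1+\|x\|)^\nu,\qquad6\eta(\ell-1)\sigma L\|\Gamma\|\le1.$$
The last condition is empty for MALA.

1. Suppose $\nu<1$, and let $A>\kappa^2$. Then $c\,a_*^A\le\operatorname{Gap}\le a_*$, and
$$\alpha(n)\le2\pi(a<s)+e^{-cns^A}\qquad(0<s\le1).$$
In particular, $\alpha(n)\le C\exp\big(-c(\log n)^{2/(1+\nu)}\big)$.
2. Suppose $\nu=1$ and $\|w\|_p\le M$ for some $p>1$. Then $\alpha(n)\le Cn^{-c}$.

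The constants $c,C>0$ depend only on $M,L,\nu,\ell,h,\eta$ and on $A$ or $p$. They do not depend on $d$.

*Proof.* *Step 1: comparison with $Q$.* We show that (4) holds with
$$Q^\pm(x,dy)=e^{\pm D(x,y)}Q(x,dy),\qquad D(x,y)=C(1+\|x\|+\|y\|)^{1+\nu}.\tag{20}$$
Put $c_0=1$ and $c_i=2$ for $i\ge1$. The position after $k$ integrator steps is
$$x_k=x\cos kh+v\sin kh-\eta\sum_{i=0}^{k-1}c_i\sin((k-i)h)\,\Gamma\nabla\Phi(x_i).$$
All the sines here lie in $[0,\sigma]$. So $N=\max_{k\le\ell}\|\partial_vx_k\|$ satisfies $N\le\sigma+N/3$, that is, $N\le3\sigma/2$. Write $y=\rho x+\sigma F(v)$, where
$$F(v)=v-\Gamma b(v),\qquad b(v)=\frac\eta\sigma\sum_{i=0}^{\ell-1}c_i\sin((\ell-i)h)\,\nabla\Phi(x_i).$$
Then $\|\partial_vb\|\le3\eta(\ell-1)\sigma L$. So $\Gamma\partial_vb$ has operator norm at most $1/2$ and trace norm at most $C$. Hence $F$ is a diffeomorphism of $\mathbb R^d$. The power series of the logarithm gives $|\log\det\partial_vF|\le C$.

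The density of the proposal with respect to $Q(x,\cdot)$, evaluated at $y$, is
$$q(x,y)=\frac{\exp\big(-v^{\mathsf T}b+\tfrac12b^{\mathsf T}\Gamma b\big)}{\det\partial_vF}.$$
All intermediate positions and velocities have norm at most $C(1+\|x\|+\|v\|)$. Also
$$\|v\|\le2\|F(v)-F(0)\|\le C(1+\|x\|+\|y\|).$$
So $|\log q|\le D/2$ for a suitable constant in (20).

Rotations preserve $H_0$. A kick changes it by $-\eta v^{\mathsf T}\nabla\Phi+\frac12\eta^2\nabla\Phi^{\mathsf T}\Gamma\nabla\Phi$, evaluated at the current state. So $\Delta=H_0(x,v)-H_0(y,v')$ also satisfies $|\Delta|\le D/2$. Since
$$K(x,dy)=q(x,y)\Big(1\wedge e^\Delta\frac{w(y)}{w(x)}\Big)Q(x,dy),$$
we obtain (4) with the kernels (20).

*Step 2: conditions (A) and (B).* Diagonalizing $\Gamma$ and applying Jensen's inequality gives
$$\int e^{\|x\|^2/(4\operatorname{tr}\Gamma)}\,d\gamma\le\sqrt2.\tag{21}$$
Both marginals of $\gamma\otimes Q$ equal $\gamma$. So $\int e^{mD}\,d(\gamma\otimes Q)\le C_m$. This holds for all $m>0$ if $\nu<1$, and for some $m>0$ if $\nu=1$.

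Let $\gamma(S),\gamma(B)\ge\delta$. By Lemma 6(b) and Hölder's inequality,
$$\delta^{1+\kappa}\le\langle1_S,Q1_B\rangle\le C\langle1_S,Q^-1_B\rangle^{m/(m+1)}.$$
As in Lemma 6(b), it follows that (B) holds with
$$\lambda=c\,\delta^{(1+\kappa)(1+1/m)-1}.\tag{22}$$

Now let $\nu<1$, and take $m$ so large that its conjugate exponent satisfies $m'(1+\rho)<2$. Let $g\ge0$ with $\gamma(g>0)\le6\delta$. By Hölder's inequality and Lemma 6(a),
$$\langle g,Q^+g\rangle\le C\langle g^{m'},Qg^{m'}\rangle^{1/m'}\le C\|g\|_{m'(1+\rho)}^2\le C\delta^{\frac2{m'(1+\rho)}-1}\|g\|_2^2.\tag{23}$$

*Step 3: part (1).* As $m\to\infty$, the exponents in (22) and (23) tend to $\kappa$ and $1/\kappa$. Fix $m$ large. Given $s$, choose $\delta$ so that the coefficient in (23) equals $\varepsilon=s/2$; enlarging $C$ ensures $\delta\le1/6$. Proposition 8 then holds with $2/\varepsilon+5/\lambda\le Cs^{-A}$. The lazy chain is positive semidefinite and has Dirichlet form $\mathcal E/2$. So the bounds on Gap and $\alpha$ follow as in Section 4.

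For the last assertion, note that $|\Phi(x)-\Phi(0)|\le C(1+\|x\|)^{1+\nu}$. Jensen's inequality, (20) and (21) give
$$\|w\|_2\le C,\qquad a(x)\ge\exp\big(-C(1+\|x\|)^{1+\nu}\big).$$
By Cauchy–Schwarz and (21), $\pi(a<s)\le C\exp\big(-c(\log(1/s))^{2/(1+\nu)}\big)$. Take $s=n^{-1/(2A)}$.

*Step 4: part (2).* Follow Section 6 with $Q^-1_B$ in place of $Q1_B$. Inequality (11) holds by (4). Applying (22) for all small $\delta$ bounds a negative moment of $Q^-1_B$ of some fixed order. So (12) holds for some fixed $r>0$, and the rest of the argument is unchanged. ∎
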